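\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,textwidth=158mm,textheight=237mm,centering]{geometry}
\usepackage[colorlinks=false,pdfborder={0 0 0}]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathcal B}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[A metrizable reflexive group without separable quotients]
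{A Connected Completely Metrizable Reflexive Abelian Group without Separable Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Leiderman, Morris, and Tkachenko posed the separable quotient problem for
Pontryagin-reflexive groups as an analogue of the Banach--Mazur problem.
The counterexamples recently found by Xie and Yang are neither metrizable
nor complete. We settle the problem for complete metrizable groups, the
setting in which it extends the question for Banach spaces. Give the circle
group the topology of uniform convergence on each of the sets of characters
$\{2^n:n\text{ has at most $k$ ones in its binary expansion}\}$. We prove in
ZFC that the resulting group is completely metrizable, connected, and
Pontryagin reflexive, and that all its nontrivial Hausdorff quotients have
density $\cc$. For every uncountable $\kappa\leq\cc$ it has a nontrivial
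closed reflexive subgroup all of whose nontrivial quotients have density
$\kappa$. No power of any of these groups has a nontrivial separable
quotient. For connected metrizable reflexive groups of density $\aleph_1$,
the separable quotient problem is independent of ZFC.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All topological groups in this paper are abelian and Hausdorff. By a
quotient of a group we mean its image under an open continuous
homomorphism. Openness is the whole point: a nontrivial reflexive group
always has nonzero continuous homomorphisms into the circle group $\T$, and
so it always has nontrivial separable continuous images.

The Banach--Mazur problem asks for an infinite-dimensional separable
quotient of an arbitrary infinite-dimensional Banach space. Such a quotient
exists for reflexive spaces~\cite{Pel}, for dual spaces~\cite{ADK}, and for
spaces of density less than the bounding number $\mathfrak b$~\cite{SSR}.
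According to a recent preprint of OpenAI~\cite{OpenAI} (see also
Argyros~\cite{Argyros}), the general statement is independent of ZFC,
relative to a measurable cardinal: it fails under the continuum hypothesis
and holds if the continuum is real-valued measurable. Without local
convexity there is a counterexample in ZFC, namely a space $L_p(\mu)$ with
$0<p<1$ considered by Popov~\cite{Popov}. That space has no nonzero
continuous functionals, and hence no nonzero continuous characters.

For topological groups, the role of linear duality is played by Pontryagin
duality. The additive group of every Banach space is Pontryagin
reflexive~\cite{Smith}, and so is that of every Fr\'echet
space~\cite{Ban}. In their study of separable quotients of topological
groups, Leiderman, Morris, and Tkachenko asked the following question. We
quote its weakest form.

\begin{problem}[Reflexive groups; {\cite[Problem~1.25]{LMT}}]\label{prob:LMT}
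Does every infinite Pontryagin-reflexive abelian group have a nontrivial
separable quotient?
\end{problem}

They gave a positive answer for locally compact abelian groups, and they
constructed a precompact abelian group with no nontrivial separable
quotient~\cite[Theorems~2.13 and~3.5]{LMT}. Gabriyelyan and
Morris~\cite{GM} showed that every infinite-dimensional Fr\'echet space has
$\T^\omega$ as a quotient group. Peng~\cite{Peng} investigated the possible
densities and weights of quotients of precompact groups. Xie and
Yang~\cite{XY} then answered Problem~\ref{prob:LMT} in the negative. By
transfinite recursion they built a connected Baire reflexive dense subgroup
of $\T^{\cc}$ with no nontrivial separable quotient.

A precompact counterexample can be neither metrizable nor complete, for it
would then be separable or compact. The groups of~\cite{XY} are reflexive
because all compact sets in them and in their duals are finite. They are
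thus far from the spaces which motivated the question. The group-theoretic
counterparts of Banach and Fr\'echet spaces are the metrizable reflexive
groups, which are automatically complete~\cite{Chasco}. The results above
leave this case of Problem~\ref{prob:LMT} open. Since the general questions
in~\cite[Problems~1.21--1.24]{LMT} exclude totally disconnected groups, we
state it in two parts.

\begin{problem}[Metrizable reflexive groups]\label{prob:metric}
Let $H$ be an infinite completely metrizable Pontryagin-reflexive abelian
group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Must $H$ have a nontrivial separable quotient?
\item Must it have one if $H$ is connected?
\end{enumerate}
\end{problem}

We answer both parts negatively in ZFC, by means of a group which is given
by a formula. Let $s(n)$ be the number of ones in the binary expansion of an
integer $n\geq0$. Let $G$ be the group $\R/\Z$ with the topology defined by
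the norms
\begin{equation}\label{eq:norms}
 \nm{x}_k=\sup\{\nm{2^nx}:n\geq0,\ s(n)\leq k\}\qquad(k=0,1,2,\ldots),
\end{equation}
where $\nm{\cdot}$ is the distance to the nearest integer. Our main result,
Theorem~\ref{thm:main}, states that \emph{$G$ is completely metrizable,
connected, and Pontryagin reflexive, and that every nontrivial quotient of
$G$ has density $\cc$}. Like the connected group of~\cite{XY}, it is a Baire
reflexive group whose underlying abstract group is the circle. Closed
subgroups of $G$ give counterexamples to part~(a) of every uncountable
density up to $\cc$. In particular there is one of density $\aleph_1$ in
ZFC, in contrast with the situation for Banach spaces.

The obstruction to separable quotients differs from the one
in~\cite{LMT,XY}, where all countable subgroups are closed. In $G$, the
multiplications by $2^p$, $s(p)\leq k$, form an equicontinuous family of
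endomorphisms. Since these are multiplications by integers, they descend to
every quotient and remain equicontinuous there. They can then be used to
separate $\cc$ points of the quotient uniformly. Connectedness is the most
delicate property. It does not follow from the absence of proper open
subgroups, even for complete metric groups~\cite{Stevens}. Nor can it be
witnessed by separable subsets, because all separable connected subsets of
$G$ are trivial.

Some of the tools have well-known precedents. Norms of the form
$\sup_{m\in E}\nm{mx}$, with $E\subseteq\Z$, are standard in the theory of
characterized subgroups of the circle; see~\cite{Gab}. The reduction of
characters to integer-valued measures is modelled on the duality between
$C(K,\T)$ and free abelian topological groups; see Pestov~\cite{Pestov}.
Approaching the boundary of a supposed clopen set by ever smaller steps is
an idea of Erd\H{o}s~\cite{Erdos}; we apply it to compact boxes in place of
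points.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the
notation and proves three elementary lemmas. Section~\ref{sec:reflexive}
computes the characters of $G$ and of certain closed subgroups, establishes
the obstruction to quotients, and answers Problem~\ref{prob:metric}(a) in
Theorem~\ref{thm:kappa}. Section~\ref{sec:connected} proves that $G$ is
connected and answers Problem~\ref{prob:metric}(b) in
Theorem~\ref{thm:main}. Section~\ref{sec:small} contains a positive result
for groups of small density, from which it follows that part~(b) for
density $\aleph_1$ is independent of ZFC.

\section{Preliminaries}\label{sec:prelim}

We write groups additively and put $\omega=\{0,1,\ldots\}$ and
$\cc=2^{\aleph_0}$. The density of a space $X$ is denoted by $d(X)$. The
symbol $\T$ stands for $\R/\Z$ with its usual topology, and $G$ always
stands for the same group with the topology defined by the increasing
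sequence of norms~\eqref{eq:norms}. Since $\nm{x}_0=\nm{x}$, the identity
map $G\to\T$ is continuous.

A character of a topological group $H$ is a continuous homomorphism
$H\to\T$. The dual group $\widehat H$ consists of all characters and carries
the compact-open topology. The group $H$ is \emph{Pontryagin reflexive}, or
simply reflexive, if the evaluation map from $H$ to the dual of $\widehat H$
is a topological isomorphism. We use two parts of Ascoli's theorem. Compact
subsets of $\widehat H$ are equicontinuous when $H$ is metrizable, and the
compact-open and pointwise topologies agree on every equicontinuous set.

Put
\[
 S_k=\{n\in\omega:s(n)\leq k\}\qquad(k\in\omega).
\]
The inequality $s(m+n)\leq s(m)+s(n)$ gives $S_k+S_l\subseteq S_{k+l}$. For
$B\subseteq\omega$ and $r\in\omega$ let
\[
 B+r=\{n+r:n\in B\},\qquad B-r=\{n\in\omega:n+r\in B\},
\]
and define
\[
 x(B)=\sum_{n\in B}2^{-n-1}+\Z\in G.
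\]
The map $B\mapsto x(B)$ is finitely additive and surjective, and
\begin{equation}\label{eq:shift}
 2^nx(B)=x(B-n)=\sum_{r\in\omega}2^{-r-1}\mathbf 1_{B-r}(n)+\Z
 \qquad(n\in\omega).
\end{equation}
Finally, consider the decreasing sequence of symmetric sets
\[
 V_k=\{x(B)-x(B'):B,B'\subseteq\omega\setminus S_k\}.
\]

We say that a topological group $H$ has \emph{property} (E) if, for every
$k\in\omega$ and every neighborhood $W$ of zero, there is a neighborhood
$W'$ of zero with
\[
 2^pW'\subseteq W\qquad\text{for all }p\in S_k.
\]
Here $2^pW'=\{2^pw:w\in W'\}$. This property clearly passes to subgroups
and to arbitrary products. It also passes to quotients: if $q$ is a quotient
homomorphism and $2^pW'\subseteq q^{-1}(W)$, then $q(W')$ is a neighborhood
of zero and $2^pq(W')\subseteq W$.

\begin{lemma}\label{lem:basic}
The group $G$ is complete and metrizable and has property \textup{(E)}.
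Every neighborhood of zero in $G$ contains $V_m$ for all sufficiently
large $m$.
\end{lemma}

\begin{proof}
The topology is given by countably many norms, so it is metrizable. A Cauchy
sequence $(x_i)$ in $G$ converges in $\T$ to some $x$. Each $\nm{\cdot}_k$
is a supremum of continuous functions on $\T$, hence
\[
 \nm{x_i-x}_k\leq\liminf_{j\to\infty}\nm{x_i-x_j}_k .
\]
Thus $x_i\to x$ in $G$. Property (E) follows from the inequality
$\nm{2^px}_l\leq\nm{x}_{k+l}$, valid for $p\in S_k$.

Let $k,l\in\omega$, let $B\cap S_{k+l}=\varnothing$, and let $n\in S_k$. For
$0\leq r<2^l$ we have $n+r\in S_{k+l}$, so $r\notin B-n$. By
\eqref{eq:shift}, $\nm{2^nx(B)}\leq2^{-2^l}$. Hence
$\nm{v}_k\leq2\cdot2^{-2^l}$ for all $v\in V_{k+l}$, which proves the last
assertion.
\end{proof}

\begin{lemma}[Disjoint translates]\label{lem:translates}
For every $m\in\omega$ there is an infinite set $P_m\subseteq\omega$ such
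that $s$ is constant on $P_m$ and the sets $S_m+p$, $p\in P_m$, are pairwise
disjoint.
\end{lemma}

\begin{proof}
For $n\in\Z$ put $\ell(n)=\sum_{t\geq1}\nm{n/2^t}$. Then
$\ell(n\pm n')\leq\ell(n)+\ell(n')$ and $\ell(2^e)=1$ for $e\in\omega$.
Consequently
\begin{equation}\label{eq:ell}
 \ell(a-b)\leq2m\qquad(a,b\in S_m).
\end{equation}
Put $L=8m+1$. There is a positive integer $u$ with $\nm{u/2^t}\geq1/4$ for
$1\leq t\leq L$. Indeed, adding $2^{t-1}$ to $u$ changes $u/2^t$ by $1/2$
and leaves $u/2^{t'}$ unchanged modulo $1$ for $t'<t$, so the conditions can
be met one after another.

Let $p_j=2^{Lj}u$ and $P_m=\{p_j:j\in\omega\}$. Clearly $s(p_j)=s(u)$. If
$j<j'$ and $1\leq t\leq L$, then $p_{j'}/2^{Lj+t}$ is an integer. Therefore
\[
 \ell(p_j-p_{j'})\geq\sum_{t=1}^L\nm{u/2^t}\geq L/4>2m .
\]
By~\eqref{eq:ell}, the sets $S_m+p_j$ and $S_m+p_{j'}$ are disjoint.
\end{proof}

We fix the sets $P_m$ for the rest of the paper. For an ultrafilter $u$ of an
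algebra of sets $\BB$, let $\delta_u(B)=1$ if $B\in u$ and $\delta_u(B)=0$
otherwise. The next fact is standard.

\begin{lemma}\label{lem:integer}
Let $\theta:\BB\to\Z$ be bounded and finitely additive, and suppose that
$\theta$ vanishes on all members of $\BB$ disjoint from a given $S\in\BB$.
Then $\theta$ is a finite integer combination of measures $\delta_u$ with
$S\in u$.
\end{lemma}

\begin{proof}
A disjoint family of sets of nonzero measure has at most $2\sup|\theta|$
members. Choose such a family $B_1,\ldots,B_r$ of the largest size. By
maximality, $\theta$ vanishes on every set disjoint from $\bigcup_iB_i$, and
$\theta(B\cap B_i)\in\{0,\theta(B_i)\}$ for all $B\in\BB$. Thus
$B\mapsto\theta(B\cap B_i)/\theta(B_i)$ is a finitely additive
$\{0,1\}$-valued probability, so it equals $\delta_{u_i}$ for some
ultrafilter $u_i$. We have $\theta=\sum_i\theta(B_i)\delta_{u_i}$, and
$S\in u_i$ because $\theta(B_i\setminus S)=0$.
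\end{proof}

\section{Metrizable reflexive examples}\label{sec:reflexive}

Call an algebra $\BB$ of subsets of $\omega$ \emph{admissible} if it
contains all finite sets and all the sets $S_k$, and is closed under the
operations $B\mapsto B\pm r$, $r\in\omega$. For such an algebra, let $G_\BB$
be the closure in $G$ of the subgroup generated by $\{x(B):B\in\BB\}$. The
main example is the algebra of all subsets of $\omega$, for which
$G_\BB=G$.

Until Theorem~\ref{thm:kappa}, fix an admissible algebra $\BB$. Let $K$ be
its Stone space, with $\omega$ identified with the set of principal
ultrafilters. Then $K_k=\{u\in K:S_k\in u\}$ is a compact open set in which
$S_k$ is dense.

\begin{lemma}\label{lem:membership}
An element $x\in G$ belongs to $G_\BB$ if and only if, for every $k$, the map
$n\mapsto2^nx$ from $S_k$ to $\T$ extends continuously to $K_k$.
\end{lemma}

\begin{proof}
The elements with this extension property form a subgroup. It is closed,
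since convergence in $G$ means uniform convergence of these maps on each
$S_k$. It contains $x(B)$ for $B\in\BB$, because the series
in~\eqref{eq:shift} converges uniformly in $n$. Hence it contains $G_\BB$.

Conversely, let $x$ have the extension property and fix $k$. Since $K_{k+1}$
is compact and zero-dimensional, there is a function
$\eta:S_{k+1}\to[0,1)$ with finite range and with fibers in $\BB$ such that
$\nm{2^nx-\eta(n)}<1/8$ for $n\in S_{k+1}$. Choose real representatives $y_n$
of $2^nx$ with $|y_n-\eta(n)|<1/8$ for $n\in S_{k+1}$, and with
$y_n\in[0,1)$ for all other $n$. The numbers $b_n=2y_n-y_{n+1}$ are integers
in $\{-1,0,1,2\}$, and telescoping gives
\[
 y_0=\sum_{n\in\omega}b_n2^{-n-1}.
\]
If $n\in S_k$, then $n,n+1\in S_{k+1}$, and $b_n$ is the integer nearest to
$2\eta(n)-\eta(n+1)$. Hence the sets $\{n\in S_k:b_n=b\}$ belong to $\BB$,
and
\[
 x_k=\sum_{n\in S_k}b_n2^{-n-1}+\Z
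\]
belongs to $G_\BB$. Since $x-x_k\in V_k+V_k$, Lemma~\ref{lem:basic} shows
that $x_k\to x$. Thus $x\in G_\BB$.
\end{proof}

For $u\in K_k$ and $x\in G_\BB$, let $\chi_u(x)$ be the value at $u$ of the
extension in Lemma~\ref{lem:membership}. This value does not depend on the
choice of $k$. Each $\chi_u$ is a homomorphism, $\chi_n(x)=2^nx$ for
$n\in\omega$, and
\begin{equation}\label{eq:norming}
 \nm{x}_k=\max_{u\in K_k}\nm{\chi_u(x)}\qquad(x\in G_\BB).
\end{equation}
In particular $\{\chi_u:u\in K_k\}$ is an equicontinuous set of characters.
By~\eqref{eq:shift},
\begin{equation}\label{eq:chi-u}
 \chi_u(x(B))=\sum_{r\in\omega}2^{-r-1}\delta_u(B-r)+\Z\qquad(B\in\BB).
\end{equation}

\begin{lemma}[Description of the characters]\label{lem:dual}
Every character of $G_\BB$ is a finite integer combination of characters
$\chi_u$ with $u\in\bigcup_kK_k$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character and put $\mu(B)=\chi(x(B))$ for $B\in\BB$. This is
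a finitely additive function with values in $\T$. We first lift it to a
bounded real one.

By Lemma~\ref{lem:basic}, there is $m$ such that $\nm{\mu(B)}<1/4$ for all
$B\in\BB$ contained in $Y=\omega\setminus S_m$. For these $B$ let
$\nu_0(B)\in(-1/4,1/4)$ represent $\mu(B)$. The function $\nu_0$ is finitely
additive, because for disjoint $B,B'$ the number
$\nu_0(B\cup B')-\nu_0(B)-\nu_0(B')$ is an integer of absolute value less
than $1$.

Every $n\in\omega$ congruent to $-1$ modulo $2^{m+1}$ lies in $Y$. Let $Y_r$
be the set of all $n\in\omega$ for which $r$ is the least nonnegative
integer with $n+r\in Y$. The sets $Y_r$, $r<2^{m+1}$, belong to $\BB$ and
partition $\omega$, and $Y_0=Y$. Define
\[
 \nu(B)=\sum_{r<2^{m+1}}2^r\nu_0\bigl((B\cap Y_r)+r\bigr)\qquad(B\in\BB).
\]
Then $\nu$ is bounded and finitely additive, and it extends $\nu_0$. Since
$2^rx(A+r)=x(A)$ for all $A\subseteq\omega$, the number $\nu(B)$ represents
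$\mu(B)$ for every $B\in\BB$.

Now put $\theta(B)=2\nu(B)-\nu(B-1)$. This function is bounded and finitely
additive, and it is integer-valued because $2x(B)=x(B-1)$. If $B$ is
disjoint from $S_{m+1}$, then $B$ and $B-1$ are both contained in $Y$, so
$|\theta(B)|<1$ and hence $\theta(B)=0$. Lemma~\ref{lem:integer} gives a
finite sum $\theta=\sum_ic_i\delta_{u_i}$ with $c_i\in\Z$ and
$u_i\in K_{m+1}$. Iterating the identity
$\nu(B)=\frac12\theta(B)+\frac12\nu(B-1)$ and using the boundedness of
$\nu$, we obtain
\[
 \nu(B)=\sum_{r\in\omega}2^{-r-1}\theta(B-r).
\]
By~\eqref{eq:chi-u}, the characters $\chi$ and $\sum_ic_i\chi_{u_i}$ agree at
every $x(B)$, $B\in\BB$. These elements generate a dense subgroup of
$G_\BB$, so the two characters are equal.
\end{proof}

\begin{proposition}\label{prop:reflexive}
For every admissible algebra $\BB$, the group $G_\BB$ is Pontryagin
reflexive.
\end{proposition}

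\begin{proof}
Let $\alpha$ be the evaluation map of $G_\BB$. It is continuous, since
$G_\BB$ is metrizable and therefore compact sets of characters are
equicontinuous.

The map $u\mapsto\chi_u$ from $K_k$ to $\widehat{G_\BB}$ is continuous for
the pointwise topology and has equicontinuous range. Hence it is continuous
for the compact-open topology, and its range is compact. By
\eqref{eq:norming}, $\nm{x}_k$ is the maximum of $\nm{\alpha(x)(\chi)}$ over
this compact set. It follows that $\alpha$ is a topological embedding.

Let $\Xi$ be a character of $\widehat{G_\BB}$, and put
$x=\Xi(\chi_0)\in\R/\Z$. For $n\in\omega$ we have $\chi_n=2^n\chi_0$, so
$\Xi(\chi_n)=2^nx$. Thus $u\mapsto\Xi(\chi_u)$ is a continuous extension to
$K_k$ of the map $n\mapsto2^nx$ on $S_k$. By Lemma~\ref{lem:membership},
$x\in G_\BB$ and $\Xi(\chi_u)=\chi_u(x)$ for all $u\in\bigcup_kK_k$.
Lemma~\ref{lem:dual} now gives $\Xi=\alpha(x)$.
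\end{proof}

We turn to quotients. Let $\kappa$ be an infinite cardinal. Call $\BB$
\emph{$\kappa$-rich} if for every $m$ there is a family $\mathcal P_m$ of
$\kappa$ distinct subsets of $P_m$ such that
\[
 A+P=\{a+p:a\in A,\ p\in P\}\in\BB\qquad(A\in\BB,\ P\in\mathcal P_m).
\]

\begin{lemma}[The obstruction to small quotients]\label{lem:obstruction}
Suppose that $\BB$ is $\kappa$-rich and that $H$ has property \textup{(E)}.
If there is a nonzero continuous homomorphism $\varphi:G_\BB\to H$, then $H$
contains $\kappa$ pairwise disjoint nonempty open sets. In particular,
$d(H)\geq\kappa$.
\end{lemma}

\begin{proof}
There is $B\in\BB$ with $\varphi(x(B))\neq0$. Since
$x(B)-x(B\cap S_k)\in V_k$, some set $A=B\cap S_k$ satisfies
$h=\varphi(x(A))\neq0$. Choose a symmetric neighborhood $W$ of zero in $H$
with $h\notin W+W$. Next choose $m\geq k$ such that
\[
 \varphi(V_m\cap G_\BB)\subseteq W .
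\]
As $s$ is constant on $P_m$, property (E) gives a symmetric neighborhood
$W'$ of zero with $2^pW'\subseteq W$ for all $p\in P_m$.

Put $h_P=\varphi(x(A+P))$ for $P\in\mathcal P_m$. We claim that
$h_P-h_{P'}\notin W'$ whenever $P\neq P'$. By symmetry we may assume that
there is $p\in P\setminus P'$. Since $A\subseteq S_m$,
Lemma~\ref{lem:translates} shows that $(A+p')-p$ is disjoint from $S_m$ for
every $p'\in P_m\setminus\{p\}$. Consequently
\[
 (A+P)-p=A\cup C,\qquad(A+P')-p=C',
\]
where $C,C'\in\BB$ are disjoint from $S_m$. By~\eqref{eq:shift},
\[
 2^p(h_P-h_{P'})=h+\varphi\bigl(x(C)-x(C')\bigr)\in h+W .
\]
The set $h+W$ is disjoint from $W$, so $h_P-h_{P'}\notin W'$, as claimed.

If $W''$ is an open neighborhood of zero with $W''-W''\subseteq W'$, then the
sets $h_P+W''$, $P\in\mathcal P_m$, are pairwise disjoint.
\end{proof}

\begin{theorem}[Metrizable reflexive examples]\label{thm:kappa}
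For every cardinal $\kappa$ with $\aleph_1\leq\kappa\leq\cc$ there is an
infinite closed subgroup $G(\kappa)$ of $G$ with the following properties:
\begin{enumerate}
\item $G(\kappa)$ is complete, metrizable, and Pontryagin reflexive;
\item every nontrivial quotient of every power of $G(\kappa)$ has density at
least $\kappa$;
\item every nontrivial quotient of $G(\kappa)$ has density exactly $\kappa$.
\end{enumerate}
For $\kappa=\cc$ one can take $G(\kappa)=G$.
\end{theorem}

\begin{proof}
\noindent\textbf{Step 1. Choice of the algebra.}
If $\kappa=\cc$, let $\BB$ consist of all subsets of $\omega$. Otherwise
choose, for each $m$, a family $\mathcal P_m$ of $\kappa$ subsets of the
infinite set $P_m$. Let $\BB$ be the smallest admissible algebra closed
under all the operations $A\mapsto A+P$ with $P\in\bigcup_m\mathcal P_m$. It
is generated from countably many sets by $\kappa$ finitary operations. In
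both cases $\BB$ is admissible and $\kappa$-rich, and $|\BB|\leq\kappa$.

Put $G(\kappa)=G_\BB$. This group contains all dyadic rationals, so it is
infinite. Lemma~\ref{lem:basic} and Proposition~\ref{prop:reflexive}
give~(i).

\medskip\noindent\textbf{Step 2. Quotients.}
Let $q:G(\kappa)^\tau\to H$ be a quotient homomorphism with $H\neq\{0\}$.
Property (E) passes from $G$ to $G(\kappa)$, to $G(\kappa)^\tau$, and to $H$.
The factors generate a dense subgroup of $G(\kappa)^\tau$, so the
restriction of $q$ to some factor is nonzero. Lemma~\ref{lem:obstruction}
gives $d(H)\geq\kappa$, which is~(ii). If $\tau=1$, then also
$d(H)\leq d(G_\BB)\leq|\BB|\leq\kappa$. This proves~(iii).
\end{proof}

\begin{remark}
Theorem~\ref{thm:kappa} answers Problem~\ref{prob:metric}(a) negatively. The
range of $\kappa$ cannot be extended beyond $\cc$. Indeed, a nontrivial
reflexive group $H$ has a nonzero character $\chi$, and then $H/\ker\chi$ is
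a nontrivial quotient of cardinality at most $\cc$.
\end{remark}

\section{A connected metrizable reflexive example}\label{sec:connected}

We now show that $G$ itself is connected. Throughout this section, fix a
continuous map $c:G\to\{0,1\}$. We work in the compact space
$X=\{0,1\}^\omega$ of digit sequences, and put
\[
 \pi:X\longrightarrow\R/\Z,\qquad\pi(z)=\sum_{n\in\omega}z(n)2^{-n-1}+\Z .
\]
The \emph{color} of $z\in X$ is $c(\pi(z))$. A set \emph{has color} $j$ if
all its points have color $j$. We say that $z$ is \emph{$n$-close to color}
$j$ if $c$ takes the value $j$ somewhere on $\pi(z)+V_n$. By continuity and
Lemma~\ref{lem:basic}, for every $z\in X$ there is $m$ such that
\begin{equation}\label{eq:gauge}
 c\text{ is constant on }\pi(z)+V_m .
\end{equation}

Since $G$ is not separable, we do not know in advance that $c$ has any
regularity, such as the Baire property, in the topology of $\T$. The main
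task is to show that arbitrarily near each point of $\T$ there is an arc
having the color of that point. For this purpose we introduce a family of
compact subsets of $X$.

Fix $k\in\omega$. A \emph{$k$-window} is an integer $\sigma\in\omega$ with
$s(\sigma)=k+1$. Let $2^{e(\sigma)}$ be the largest power of $2$ dividing
$\sigma$. An integer $n$ lies in $[\sigma,\sigma+2^{e(\sigma)})$ exactly when
$\sigma$ is formed by the $k+1$ highest binary ones of $n$. These intervals
therefore partition $\omega\setminus S_k$. Put $h_N=2^{-2^N}$ for
$N\in\omega$, and define the \emph{value} of $z\in X$ at $\sigma$ by
\[
 z[\sigma]=\sum_{0\leq r<2^{e(\sigma)}}z(\sigma+r)2^{-r-1}
 \in D_\sigma,\qquad D_\sigma=h_{e(\sigma)}\Z\cap[0,1).
\]
A point $z\in X$ is determined by its digits on $S_k$ and its values at the
$k$-windows. These data can be chosen independently, and
\begin{equation}\label{eq:windows}
 \pi(z)=\sum_{n\in S_k}z(n)2^{-n-1}+\sum_\sigma2^{-\sigma}z[\sigma]+\Z .
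\end{equation}

Call $z,z'\in X$ \emph{$(k,N)$-adjacent} if they have the same digits on
$S_k$, the same values at the $k$-windows with $e(\sigma)<N$, and satisfy
$z[\sigma]-z'[\sigma]\in\{0,h_N,-h_N\}$ at the remaining $k$-windows. If
$e(\sigma)\geq N$, then $2^{-\sigma}h_N=2^{-n-1}$, where $n=\sigma+2^N-1$ and
$s(n)=k+1+N$. Hence~\eqref{eq:windows} gives
\begin{equation}\label{eq:adjacent}
 \pi(z)-\pi(z')\in V_N\qquad\text{whenever $z,z'$ are $(k,N)$-adjacent}.
\end{equation}

A \emph{$(k,N)$-box} is a subset $R$ of $X$ specified by
\begin{enumerate}
\item prescribing the digits on $S_k$;
\item prescribing the value $z[\sigma]\in D_\sigma$ at each $k$-window with
$e(\sigma)<N$;
\item requiring $z[\sigma]\in J_\sigma$ at each $k$-window with
$e(\sigma)\geq N$, where $J_\sigma=[a_\sigma,b_\sigma)$ is a nonempty
subinterval of $[0,1)$ with endpoints in $h_N\Z$.
\end{enumerate}
We call $k$ the \emph{level} and $N$ the \emph{resolution} of $R$; both are
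regarded as part of the data. Every box is nonempty and compact in $X$. The
box is a \emph{cell} if all the $J_\sigma$ have length $h_N$, and it is
\emph{full} if all the $J_\sigma$ equal $[0,1)$.

For $N'\geq N$, an \emph{$N'$-portion} of $R$ is a $(k,N')$-box obtained from
$R$ by prescribing values in $J_\sigma\cap D_\sigma$ at all windows with
$N\leq e(\sigma)<N'$, and keeping the intervals $J_\sigma$ for
$e(\sigma)\geq N'$. A box is a portion of itself, and a portion of a portion
of $R$ is a portion of $R$.

Passage from one level to the next rests on the following observation. A
full $(k,N)$-box is obtained by prescribing the digits on the set
\[
 F(k,N)=\{n\in\omega:s(\lfloor n/2^N\rfloor)\leq k\}
\]
and leaving all other digits free. A $(k,N)$-cell prescribes in addition the
digits on $[\sigma,\sigma+2^N)$ for each $k$-window with $e(\sigma)\geq N$.
These are the positions $n$ with $s(\lfloor n/2^N\rfloor)=k+1$. Therefore, as
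subsets of $X$,
\begin{equation}\label{eq:levels}
 \text{the $(k,N)$-cells are exactly the full $(k+1,N)$-boxes.}
\end{equation}
Note also that every $(k,N)$-box is a union of $(k,N')$-cells, for each
$N'\geq N$.

Let $R$ be a box and $j\in\{0,1\}$. The pair $(R,j)$ is \emph{bad} if $R$
contains a point of color $j$ but no portion of $R$ has color $j$. In that
case $R$ contains points of both colors.

\begin{lemma}[Refinement of a bad pair]\label{lem:refine}
Let $(R,j)$ be a bad pair, with $R$ of level $k$, and suppose that $R$
contains a cell of level $k$ and color $j$. For every $n\in\omega$ there is a
bad pair $(R',j')$, with $R'\subseteq R$ of level $k$, such that
\begin{enumerate}
\item every point of $R'$ is $n$-close to color $j$;
\item if $j'=j$, then every point of $R'$ is also $n$-close to color $1-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to a smaller cell, we find a $(k,N)$-cell $Q_0\subseteq R$ of color
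$j$, where $N\geq n$ and $N$ is at least the resolution of $R$. Let $R_*$ be
the $N$-portion of $R$ containing $Q_0$. For $e(\sigma)\geq N$, let
$J_\sigma$ and $J_\sigma^0\subseteq J_\sigma$ be the intervals of $R_*$ and
of $Q_0$, respectively.

We enlarge $Q_0$ to $R_*$ in small steps. Obtain $J^{i+1}_\sigma$ by
extending $J^i_\sigma$ by $h_N$ at both ends and intersecting with
$J_\sigma$. Let $Q_i$ be the $(k,N)$-box with the prescribed digits and
values of $R_*$ and with the intervals $J^i_\sigma$. Then $Q_M=R_*$ for
$M=1/h_N$. The box $Q_0$ has a portion of color $j$, while $Q_M$ has none.
Hence we can fix $i<M$ such that $Q_i$ has a portion $A$ of color $j$ and
$Q_{i+1}$ has no portion of color $j$.

For $e(\sigma)\geq N$, the interval $J^i_\sigma$ has length at least $h_N$,
and $h_N$ is a multiple of $h_{e(\sigma)}$. So there is a map
\[
 \rho_\sigma:J^{i+1}_\sigma\cap D_\sigma\longrightarrow
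 J^i_\sigma\cap D_\sigma
\]
which moves each point by $0$ or $\pm h_N$.

Let $N'$ be the resolution of $A$. Let $R^+$ be the $N'$-portion of
$Q_{i+1}$ with the same prescribed values as $A$. Then
$A\subseteq R^+\subseteq R$, and no portion of $R^+$ has color $j$. In
particular, $R^+$ contains a point of color $1-j$. Given $z\in R^+$, apply
$\rho_\sigma$ to its values at all windows with $e(\sigma)\geq N'$. The
result is a point of $A$ which is $(k,N)$-adjacent to $z$. By
\eqref{eq:adjacent}, every point of $R^+$ is $n$-close to color $j$. If
$(R^+,1-j)$ is bad, it is the required pair.

Otherwise $R^+$ has a portion $A'$ of color $1-j$, say of resolution
$N''$. Let $v_\sigma$, for $N'\leq e(\sigma)<N''$, be the values prescribed
in passing from $R^+$ to $A'$. Let $R'$ be the $N''$-portion of $R^+$ in
which the values $\rho_\sigma(v_\sigma)$ are prescribed instead. Every point
of $R'$ is $(k,N)$-adjacent to the point of $A'$ which has the same values at
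the windows with $e(\sigma)\geq N''$. Thus every point of $R'$ is $n$-close
to color $1-j$. It is also $n$-close to color $j$, because
$R'\subseteq R^+$.

Finally, $R'$ meets $A$: its newly prescribed values lie in the intervals
$J^i_\sigma$, and the values at the windows with $e(\sigma)\geq N''$ can be
chosen in these intervals too. So $R'$ contains a point of color $j$. Its
portions are portions of $R^+$, and none of them has color $j$. Hence
$(R',j)$ is bad.
\end{proof}

\begin{lemma}\label{lem:nobad}
There are no bad pairs.
\end{lemma}

\begin{proof}
Suppose that $(R_0,j_0)$ is bad. We construct bad pairs $(R_n,j_n)$ with
$R_0\supseteq R_1\supseteq\cdots$. Let $k_n$ be the level of $R_n$.

If $R_n$ contains a cell of level $k_n$ and color $j_n$, we obtain
$(R_{n+1},j_{n+1})$ from Lemma~\ref{lem:refine}, applied with the
integer $n$. Then $k_{n+1}=k_n$.

Suppose that $R_n$ contains no such cell. Let $N$ be the resolution of
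$R_n$, and choose a $(k_n,N)$-cell $R_{n+1}\subseteq R_n$ containing a point
of color $j_n$. Using~\eqref{eq:levels}, regard $R_{n+1}$ as a full box of
level $k_{n+1}=k_n+1$, and put $j_{n+1}=j_n$. The portions of this box are
full boxes of level $k_n+1$, that is, cells of level $k_n$, and they are
contained in $R_n$. None of them has color $j_n$. So $(R_{n+1},j_{n+1})$ is
bad.

By compactness there is $z\in\bigcap_nR_n$. Let $j$ be its color, and choose
$m$ as in~\eqref{eq:gauge}.

If $k_n\geq m$ for some $n$, then all points of $R_n$ have the same digits on
$S_m$. Hence $\pi(R_n)\subseteq\pi(z)+V_m$, and $R_n$ has color $j$. This is
impossible, since $R_n$ contains points of both colors.

Thus the levels are bounded, and there is $n_0\geq m$ such that
Lemma~\ref{lem:refine} is used at every step $n\geq n_0$. For these $n$, the
point $z\in R_{n+1}$ is $n$-close to color $j_n$. Since $V_n\subseteq V_m$,
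this forces $j_n=j$. In particular $j_{n_0+1}=j_{n_0}=j$. By
Lemma~\ref{lem:refine}(ii), $z$ is $n_0$-close to color $1-j$, contrary
to~\eqref{eq:gauge}.
\end{proof}

\begin{theorem}[Connected metrizable reflexive example]\label{thm:main}
The group $G=\R/\Z$, with the topology defined by the
norms~\eqref{eq:norms}, is complete, metrizable, connected, and Pontryagin
reflexive. Every nontrivial quotient of $G$ has density $\cc$, and every
nontrivial quotient of a power of $G$ has density at least $\cc$. In
particular, $G$ has no nontrivial separable quotient.
\end{theorem}

\begin{proof}
All the assertions except connectedness are contained in
Theorem~\ref{thm:kappa}. Suppose that the continuous map $c:G\to\{0,1\}$
takes both values. In the rest of the proof, topological terms refer to the
usual topology of $\T$. Let $O_j$ be the interior of $c^{-1}(j)$.

\medskip\noindent\textbf{Step 1. Arcs of one color.}
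We claim that
\begin{equation}\label{eq:quasi}
 c^{-1}(j)\subseteq\overline{O_j}\qquad(j=0,1).
\end{equation}
Let $z\in X$ have color $j$, and let $N\geq1$. Since $F(0,N)=[0,2^N)$, the
full $(0,N)$-box $R$ containing $z$ consists of all sequences which share
their first $2^N$ digits with $z$. Thus $\pi(R)$ is an arc of length $h_N$
containing $\pi(z)$. By Lemma~\ref{lem:nobad}, some portion of $R$ has color
$j$. This portion is again a full box of level $0$, so its image is a
nondegenerate arc. Hence $O_j$ meets $\pi(R)$. As $N$ is arbitrary and $\pi$
is onto,~\eqref{eq:quasi} follows.

\medskip\noindent\textbf{Step 2. A category argument on the boundary.}
By~\eqref{eq:quasi}, the disjoint open sets $O_0$ and $O_1$ are nonempty.
Since $\T$ is connected, the compact set $Z=\T\setminus(O_0\cup O_1)$ is
nonempty. By~\eqref{eq:gauge}, it is the union of the countably many sets
\[
 Z_{j,m}=\{x\in Z:c=j\text{ on }x+V_m\}\qquad(j\in\{0,1\},\ m\in\omega).
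\]
The Baire theorem gives $j$, $m$, and an open arc $I$ such that
\begin{equation}\label{eq:baire}
 \varnothing\neq I\cap Z\subseteq\overline{Z_{j,m}} .
\end{equation}

\medskip\noindent\textbf{Step 3. The contradiction.}
Take $x\in I\cap Z$. Since $x\notin O_j$, the arc $I$ meets $c^{-1}(1-j)$.
By~\eqref{eq:quasi}, it contains a point $y\in O_{1-j}$. Move from $y$ to $x$
within $I$, and let $w$ be the first point which is not in $O_{1-j}$. Then
$w$ lies in the closure of $O_{1-j}$, so $w\notin O_j$ and $w\in I\cap Z$.

The open arc between $y$ and $w$ is contained in $O_{1-j}$, and
$\omega\setminus S_m$ is infinite. Hence there are $n\notin S_m$ and
$v=\pm2^{-n-1}+\Z$ with $w+v\in O_{1-j}$. Note that $v\in V_m$. As $O_{1-j}$
is open,~\eqref{eq:baire} gives $w'\in Z_{j,m}$ with $w'+v\in O_{1-j}$. But
$c(w'+v)=j$ by the definition of $Z_{j,m}$. This contradiction shows that
$G$ is connected.
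\end{proof}

\begin{remark}
Theorem~\ref{thm:main} answers both parts of Problem~\ref{prob:metric}
negatively. It also shows that the four general questions
of~\cite[Problems~1.21--1.24]{LMT} have negative answers within the class of
complete metrizable reflexive abelian groups. Every nonzero character of $G$
is surjective, by connectedness, and none is open, since $\T$ is separable.
\end{remark}

\section{Connected groups of small density}\label{sec:small}

Let $\covM$ be the least number of nowhere dense sets needed to cover $\T$.
Then $\aleph_1\leq\covM\leq\cc$, and Martin's axiom implies $\covM=\cc$;
see~\cite{BJ}. The next proposition is a form of Banach's open mapping
argument. It shows that a connected counterexample cannot have small
density.

\begin{proposition}\label{prop:open}
Let $H$ be a complete metrizable group, and let $\chi$ be a character of $H$
which is nonconstant on a connected set $C\subseteq H$ with $d(C)<\covM$.
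Then $\chi$ is a quotient homomorphism onto $\T$.
\end{proposition}

\begin{proof}
The closed subgroup $L$ generated by $C$ has density less than $\covM$. Its
image under $\chi$ contains an arc, so $\chi(L)=\T$. Fix a complete invariant
metric on $L$, and let $U_n$ be the closed ball of radius $2^{-n}$ about
zero. Fewer than $\covM$ translates of $U_{n+1}$ cover $L$. Hence
$\chi(U_{n+1})$ is somewhere dense, and the closure of
$\chi(U_n)\supseteq\chi(U_{n+1})-\chi(U_{n+1})$ contains an arc
$\{t:\nm{t}<\varepsilon_n\}$ with $\varepsilon_n>0$. We may assume that
$\varepsilon_n\to0$.

Let $n\geq1$ and $\nm{t}<\varepsilon_n$. Choose successively $g_i\in U_i$,
$i\geq n$, such that
\[
 \nm{t-\chi(g_n+\cdots+g_i)}<\varepsilon_{i+1}.
\]
The series $\sum_{i\geq n}g_i$ converges to some $g\in U_{n-1}$, and
$\chi(g)=t$. Thus $\chi$ maps every neighborhood of zero in $L$, and hence
every neighborhood of zero in $H$, onto a neighborhood of zero in $\T$.
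\end{proof}

\begin{theorem}\label{thm:independent}
Every metrizable reflexive group of density less than $\covM$ which is not
totally disconnected has $\T$ as a quotient. Consequently, if ZFC is
consistent, the following statement is independent of ZFC: every connected
metrizable reflexive group of density $\aleph_1$ has a nontrivial separable
quotient.
\end{theorem}

\begin{proof}
A metrizable reflexive group is complete~\cite{Chasco}, and its characters
separate points. Its subspaces have density at most that of the group. If it
contains a connected set with two distinct points, apply
Proposition~\ref{prop:open} to a character separating them. This proves the
first assertion.

The statement in question therefore holds under Martin's axiom together with
$\cc>\aleph_1$. It fails under the continuum hypothesis, by
Theorem~\ref{thm:main}.
\end{proof}

Without connectedness, the statement for density $\aleph_1$ is false in ZFC
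by Theorem~\ref{thm:kappa}. We close with a consequence for the group $G$.

\begin{corollary}\label{cor:nonseparably}
Every nonempty connected subset of $G$ of density less than $\covM$ is a
singleton. In particular, $G$ has no nonconstant paths and no separable
connected subsets with more than one point.
\end{corollary}

\begin{proof}
The identity map $G\to\T$ is an injective character, and it is not open by
Theorem~\ref{thm:main}. Apply Proposition~\ref{prop:open}.
\end{proof}

\begin{remark}
Connected spaces all of whose separable connected subsets are trivial are
called nonseparably connected. The first metrizable example is due to
Pol~\cite{Pol}. Morayne and W\'ojcik~\cite{MW} found a metrizable group with
this property, and Banakh, Vovk, and W\'ojcik~\cite{BVW} found complete
metric spaces with it. By Proposition~\ref{prop:open}, every counterexample
to Problem~\ref{prob:metric}(b) has to be nonseparably connected.
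\end{remark}

\end{document}
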